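\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\Gexp}{\mathcal{G}_{\mathrm{exp}}^k}
\newcommand{\tn}{\tilde n}
\newcommand{\by}{\mathbf{y}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\setlist{itemsep=0.1em, topsep=0.3em, leftmargin=3.5em}

\title{A short proof of the blow-up lemma for cycles\\ in sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Truji\'c proved a blow-up lemma for factors of the cycles $C_{2k-1}$ and
  $C_{2k}$ in subgraphs of the random graph $\Gnp$, for all $k \geq 2$ and $p
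  \geq Cn^{-(k-1)/k}$. We give a short proof of this theorem. The original
  argument embeds absorbers at all prescribed roots, which requires deep trees
  of cycles, a study of expansion under vertex deletion, and Haxell's matching
  theorem. We embed absorbers greedily and ignore the few roots at which this
  fails. By Menger's theorem, what remains is still an absorbing set.
\end{abstract}

\section{Introduction}

The blow-up lemma of Koml\'os, S\'ark\"ozy, and Szemer\'edi~\cite{KSS} turns a
system of dense super-regular pairs into an embedding of a spanning graph of
bounded degree. Its sparse analogues concern subgraphs of the binomial random
graph $\Gnp$ and use the following notion of regularity. Let $d(X,Y) =
e(X,Y)/(|X||Y|)$. A pair $(X,Y)$ of disjoint vertex sets is
\emph{$(\eps,p)$-regular} if
\[
  |d(X',Y') - d(X,Y)| \leq \eps p
\]
for all $X' \subseteq X$ and $Y' \subseteq Y$ with $|X'| \geq \eps|X|$ and $|Y'|
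\geq \eps|Y|$. It is \emph{$\eps$-joined} if there is at least one edge between
any two such subsets.

Sparse regularity and a degree condition do not force every vertex to lie on a
short cycle, so a sparse blow-up lemma needs a further hypothesis. Balogh, Lee,
and Samotij~\cite{BLS} found triangle factors for $p \geq C(\log n/n)^{1/2}$ by
requiring neighbourhoods to inherit regularity. Under a hypothesis of the same
kind, Allen, B\"ottcher, H\`an, Kohayakawa, and Person~\cite{ABHKP} embedded
spanning graphs of maximum degree $\Delta$ for $p \geq C(\log n/n)^{1/\Delta}$.
Below $p = n^{-1/2}$, neighbourhoods are too small to inherit regularity.
Truji\'c~\cite{Tru} reached this range for cycle factors by placing the
hypothesis on iterated neighbourhoods, and applied his result to the local
resilience of $\Gnp$. Our aim is a simpler proof of his blow-up lemma.

Let $k \geq 2$ and $t \in \{2k-1,2k\}$. Consider a graph with disjoint vertex
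classes $V_i$, $i \in \Z_t$, of size $n$, whose edges all run between
consecutive classes. For $v \in V_i$, let $N^\pm(v)$ be the set of vertices of
$V_{i \pm (k-1)}$ that can be reached from $v$ by a path of length $k-1$. The
graph belongs to $\Gexp(C_t,n,\eps,p)$ if, for all $i \in \Z_t$ and $v \in V_i$,
\begin{enumerate}[label=\textup{(G\arabic*)}]
  \item\label{G1} $(V_i,V_{i+1})$ is $(\eps,p)$-regular of density
    $(1\pm\eps)p$;
  \item\label{G2} $v$ has $(1\pm\eps)np$ neighbours in each of $V_{i-1}$ and
    $V_{i+1}$, and $|N^+(v)|, |N^-(v)| \geq (1-\eps)(np)^{k-1}$;
  \item\label{G3} for $t = 2k-1$ the pair $(N^+(v),N^-(v))$ is $\eps$-joined,
    and for $t = 2k$ both $(N^+(v),V_{i+k})$ and $(N^-(v),V_{i+k})$ are
    $\eps$-joined.
\end{enumerate}
This class contains the one in~\cite{Tru}, where expansion is also required at
shorter distances and the pairs in~\ref{G3} are required to be
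$(\eps,p)$-lower-regular.\footnote{Lower-regularity is written in~\cite{Tru} as
$d(X',Y') \geq d(X,Y) - \eps p$, which makes the pair $\eps$-joined as soon as
$d(X,Y) > \eps p$. For even $t$ this bound follows from~\ref{G2}. For odd $t$ a
lower bound on the density is implicit in~\cite{Tru}: it is part of the usual
definition~\cite{GKRS} and is used at the start of~\cite[Section~4]{Tru}. It
cannot be omitted, as $v$ lies on no $t$-cycle if $(N^+(v),N^-(v))$ has no
edges.}

\begin{theorem}[Truji\'c~\cite{Tru}]\label{thm:main}
  Let $k \geq 2$, $t \in \{2k-1,2k\}$, and $\alpha > 0$. There is an $\eps > 0$
  such that for every $\mu > 0$ there is a $C > 0$ for which the following
  holds. If $p \geq Cn^{-(k-1)/k}$ and $\Gamma \sim \Gnp$, then w.h.p.\ every
  subgraph $G \subseteq \Gamma$ with $G \in \Gexp(C_t,\tn,\eps,\alpha p)$ for
  some $\tn \geq \mu n$ has a $C_t$-factor.
\end{theorem}

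As in~\cite{Tru}, the proof uses absorption and the K{\L}R theorem. Apart from
that theorem, we quote only Menger's theorem, Chernoff's inequality, and the
existence of cubic expanders. We do not need the trees of cycles of~\cite{Tru},
the cleaning procedure that embeds them, or the four lemmas on inheritance and
robustness of expansion behind that procedure. Nor do we need Haxell's
theorem~\cite{Hax} or Montgomery's template lemma~\cite{Mon}.

Section~\ref{sec:how} explains the method and prepares the parts of the
absorbing set. Section~\ref{sec:rich} shows how to cover a small set by disjoint
cycles, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. One short
density calculation is left to the appendix.

\paragraph*{Notation.} We write $[n] = \{1,\dotsc,n\}$, and w.h.p.\ means with
probability tending to $1$ as $n \to \infty$. Logarithms are to base $2$. The
$2$-density $m_2(H)$ is the maximum of $(e(H')-1)/(v(H')-2)$ over subgraphs $H'
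\subseteq H$ with at least three vertices. A $t$-cycle in $G$ is
\emph{canonical} if it has one vertex in each class. A \emph{tiling} is a family
of disjoint canonical cycles, and a \emph{factor} of a set $S$ is a tiling with
vertex set $S$. A set is \emph{balanced} if it has equally many vertices in all
classes, as every set with a factor does.

\section{How the proof works}\label{sec:how}

Following the absorbing method~\cite{RRS}, we look for sets $W \subseteq A$ of
linear size such that $A \setminus Z$ has a factor for every balanced $Z
\subseteq W$. It then suffices to find a tiling that covers $V(G) \setminus A$
and otherwise uses only vertices of $W$. We build $A$ from small absorbers placed
according to a template graph, an idea due to Montgomery~\cite{Mon}.

Regularity provides absorbers at almost all of the prescribed places. Most of
the work in~\cite{Tru} goes into providing them at all places, and we avoid it
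by using a template that tolerates failures. The price is that we cannot choose
$W$, so a small set $B$ of vertices may have few neighbours in it. This turns
out to be harmless: a greedy algorithm covers $B$ at the outset, and the same
algorithm covers the leftover vertices at the end.

For the rest of the paper we fix $k$, $t$, $\alpha$, and positive constants
\[
  \eps \ll \rho \ll \gamma \ll \alpha, 1/t,
\]
each sufficiently small in terms of those to its right. They do not depend on
$\mu$. Given $\mu$, we take $C \geq 1$ and then $n$ sufficiently large. The
letters $p$, $\Gamma$, $G$, and $\tn$ are as in Theorem~\ref{thm:main}, and
\[
  D := \alpha p\tn \geq \alpha\mu n^{1/k}.
\]
We use~\ref{G1} only in the form
\begin{equation}\label{eq:dense}
  d(X,Y) \geq \alpha p/2 \quad \text{for all $X \subseteq V_i$ and $Y \subseteq
  V_{i+1}$ with $|X|,|Y| \geq \eps\tn$.}
\end{equation}

We need the K{\L}R theorem with an exponentially small failure probability. Let
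$H(s)$ be the graph on $V(H) \times [s]$ in which $(x,a)$ and $(y,b)$ are
adjacent whenever $xy \in E(H)$, and let $H(s)_p$ keep each of its edges
independently with probability $p$. The following is the case $H' = H$, $G =
H(s)$ of~\cite[Theorem~2.1]{CGSS}.

\begin{theorem}[Conlon, Gowers, Samotij, and Schacht]\label{thm:klr}
  For every graph $H$ and $\beta \in (0,1]$ there are $\eps_0, c_0, C_0 > 0$
  such that, for $s$ sufficiently large and $p \geq C_0s^{-1/m_2(H)}$, the
  following holds with probability at least $1 - e^{-c_0ps^2}$. Let $J$ be any
  spanning subgraph of $H(s)_p$ in which $d(X,Y) \geq \beta p$ for all $xy \in
  E(H)$ and all $X \subseteq \{x\} \times [s]$ and $Y \subseteq \{y\} \times
  [s]$ of size at least $\eps_0s$. Then $H$ has an embedding into $J$ of the
  form $x \mapsto (x,a_x)$.
\end{theorem}

\subsection{Switchers}

Our only gadget is a ring of $t$-cycles, a circular version of the ladders
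in~\cite{Tru}. Its vertices have colours in $\Z_t$. Let $\ell = 4k+1$ and take
disjoint sets $P_j$, $j \in \Z_{2\ell}$. For even $j$ the set $P_j$ consists of
one vertex of each colour $1,\dotsc,k-1$, and for odd $j$ of one vertex of each
colour $k,\dotsc,t-1$. Add vertices $z_j$, $j \in \Z_{2\ell}$, of colour $0$,
which are distinct except that
\[
  z_1 = z_2,\ z_3 = z_4,\ \dotsc,\ z_{\ell-2} = z_{\ell-1}
  \qquad\text{and}\qquad
  z_{\ell+1} = z_{\ell+2},\ \dotsc,\ z_{2\ell-2} = z_{2\ell-1}.
\]
The two unpaired vertices are $u := z_0$ and $v := z_\ell$. Let $Q_j$ be the
$t$-cycle that visits $P_j \cup P_{j+1} \cup \{z_j\}$ in the order of the
colours. Let $F$ be the union of all $Q_j$, let $h$ be its number of vertices,
and let $F^*$ be obtained from $F$ by identifying $u$ with $v$.

\begin{proposition}\label{prop:F}
  The graph $F$ has the following properties.
  \begin{enumerate}[label=\textup{(F\arabic*)}]
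    \item\label{F1} The cycles $Q_j$ with $j$ even partition $V(F) \setminus
      \{v\}$, and those with $j$ odd partition $V(F) \setminus \{u\}$.
    \item\label{F2} The distance between $u$ and $v$ is at least $3$, and
      $m_2(F^*) \leq k/(k-1)$.
  \end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{sec:appendix}. A \emph{switcher} for two vertices
$x,y$ of the same class of $G$ is a set $S \subseteq V(G) \setminus \{x,y\}$ of
size at most $h$ such that $S \cup \{x\}$ and $S \cup \{y\}$ both have factors.

\subsection{Switchers in sparse regular pairs}

Theorem~\ref{thm:klr} cannot embed $F$ with $u$ and $v$ at a given pair of
vertices. It can do so for one of linearly many given pairs, if we treat each
pair as a single vertex. This is a simple form of the contraction argument of
Ferber and Kwan~\cite{FK}, which in~\cite{Tru} is applied to trees of cycles.

\begin{lemma}\label{lem:switchers}
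  W.h.p.\ the following holds for every $G$ and every $U \subseteq V(G)$ with at
  least $\rho\tn$ vertices in each class. Among any $\rho\tn$ or more disjoint
  pairs of vertices from one class $V_i$, some pair has a switcher contained in
  $U$. Moreover, $U$ contains a canonical cycle.
\end{lemma}

\begin{proof}
  Write $x^*$ for the image of $x \in V(F)$ in $F^*$. By~\ref{F2}, $xy \mapsto
  x^*y^*$ is a bijection from $E(F)$ to $E(F^*)$. Given $s \geq \rho\mu n/(2h)$,
  an injection $\phi \colon V(F) \times [s] \to V(\Gamma)$, and a graph $J
  \subseteq \Gamma$, define a spanning subgraph $J^\phi$ of $F^*(s)$ by
  \[
    (x^*,a)(y^*,b) \in E(J^\phi) \iff \phi(x,a)\phi(y,b) \in E(J)
    \qquad (xy \in E(F),\ a,b \in [s]).
  \]
  Different edges of $F^*(s)$ correspond to different pairs of vertices of
  $\Gamma$, so $\Gamma^\phi$ is distributed as $F^*(s)_p$. Apply
  Theorem~\ref{thm:klr} with $H = F^*$ and $\beta = \min\{\alpha/2,1\}$; its
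  condition on $p$ holds by~\ref{F2}, as $C$ is large. There are at most
  $n^{n+1}$ choices of $(s,\phi)$, while $ps^2 = \Omega(n^{1+1/k})$. Hence
  w.h.p.\ all the graphs $\Gamma^\phi$ satisfy the conclusion of the theorem.

  Now let $G$, $U$, and the pairs be given. Put $s = \lfloor \rho\tn/h \rfloor$
  and let $(u_a,v_a)$, $a \in [s]$, be $s$ of the pairs. Set $\phi(u,a) = u_a$
  and $\phi(v,a) = v_a$. As $hs \leq \rho\tn$, we can extend $\phi$ to an
  injection that sends $\{x\} \times [s]$ into $U \cap V_{i+c}$ for every other
  vertex $x$ of $F$, where $c$ is the colour of $x$. By~\eqref{eq:dense} and
  $\eps_0s \geq \eps\tn$, the graph $G^\phi \subseteq \Gamma^\phi$ satisfies the
  density condition of Theorem~\ref{thm:klr}. We obtain an embedding $x^*
  \mapsto (x^*,a_{x^*})$ of $F^*$ into $G^\phi$.

  Then $x \mapsto \phi(x,a_{x^*})$ embeds $F$ into $G$ and makes every $Q_j$
  canonical. Since $u^* = v^*$, it sends $(u,v)$ to one of the given pairs.
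  By~\ref{F1}, the image of $V(F) \setminus \{u,v\}$ is a switcher for this
  pair. For the last assertion, start with arbitrary pairs and take the image of
  $Q_1$.
\end{proof}

\subsection{A template that tolerates failures}

Our template is a cubic expander. In the next lemma, $X$ will be the set of
vertices at which no failure occurred, and $X_0$ will give the set $W$. The proof
is the standard argument that a smallest set meeting all members of a bramble is
well-linked; see Reed~\cite{Reed} and the survey~\cite{HW}.

\begin{lemma}\label{lem:template}
  For every sufficiently large even $m$ there is a cubic graph $T$ on $m$
  vertices in which every $X \subseteq V(T)$ has a subset $X_0$ with the
  following properties. Its size is at least $m/19 - |V(T) \setminus X|$, and
  for all $Z,Z' \subseteq X_0$ with $|Z| = |Z'|$ there is a bijection $X
  \setminus Z \to X \setminus Z'$ that sends each vertex to itself or to a
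  neighbour.
\end{lemma}

\begin{proof}
  Let $T$ be a cubic graph in which every set $K$ of at most $m/2$ vertices
  sends at least $|K|/6$ edges to its complement. Bollob\'as~\cite{Bol} showed
  that almost all cubic graphs have this property. Call a set \emph{large} if it
  has more than $m/2$ vertices and induces a connected subgraph of $T$. Let $X_0
  \subseteq X$ be a smallest set meeting all large subsets of $X$, and let $S =
  X_0 \cup (V(T) \setminus X)$. Every component $K$ of $T - S$ has at most $m/2$
  vertices and so sends at least $|K|/6$ edges to $S$. Thus $3|S| \geq
  (m-|S|)/6$, that is, $|S| \geq m/19$.

  We claim that $T[X]$ contains $|Z|$ disjoint paths from $Z'$ to $Z$, where a
  path may be a single vertex. If not, Menger's theorem gives a set $Y \subseteq
  X$ with $|Y| < |Z|$ that meets every such path. Any two large sets intersect,
  so all large subsets of $X \setminus Y$ lie in one component of $T[X \setminus
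  Y]$. Therefore they all avoid $Z$ or they all avoid $Z'$, say the former. But
  then $(X_0 \setminus Z) \cup Y$ meets all large subsets of $X$, contrary to
  the choice of $X_0$.

  The paths start at all vertices of $Z'$ and end at all vertices of $Z$. To
  obtain the bijection, send each vertex of a path, except the last, to its
  successor, and fix the vertices of $X$ that lie on no path.
\end{proof}

\section{Random graphs and rich sets}\label{sec:rich}

Besides Lemma~\ref{lem:switchers}, we need just one routine property of
$\Gamma$.

\begin{lemma}\label{lem:edges}
  W.h.p.\ all sets $X \subseteq Y \subseteq V(\Gamma)$ satisfy
  \[
    \sum_{x \in X} \deg_\Gamma(x,Y) \leq 12p|X||Y| + 4|Y|\log n.
  \]
\end{lemma}

\begin{proof}
  Let $|Y| = y \geq 1$ and $r = \lceil 6p|X|y + 2y\log n \rceil$. The sum is at
  most twice the number of edges of $\Gamma[Y]$ meeting $X$. The probability
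  that there are at least $r$ such edges is at most $(ep|X|y/r)^r \leq 2^{-r}
  \leq n^{-2y}$. There are at most $(2n)^y$ choices of $(X,Y)$, and $\sum_{y
  \geq 1} (2/n)^y = o(1)$.
\end{proof}

From now on we assume that $\Gamma$ satisfies Lemmas~\ref{lem:switchers}
and~\ref{lem:edges}, and we fix $G$. Call $U \subseteq V(G)$ \emph{$\eta$-rich}
if, for every $i$, we have $|U \cap V_i| \geq \eta\tn$ and each vertex of $U
\cap V_i$ has at least $\eta D$ neighbours in each of $U \cap V_{i-1}$ and $U
\cap V_{i+1}$. The hypotheses on the sets $N^\pm(v)$ are used only in the next
lemma.

\begin{lemma}\label{lem:one-cycle}
  Every vertex of a $(\gamma/2)$-rich set $U$ lies on a canonical cycle in $U$.
\end{lemma}

\begin{proof}
  Let $v \in U \cap V_i$. As $t > 2(k-1)$, a path of length $k-1$ from $v$ to
  $V_{i+k-1}$ visits $V_{i+1},\dotsc,V_{i+k-1}$ in order. By~\ref{G2} there are
  at most $M := ((1+\eps)D)^{k-1}$ such paths. At least $(\gamma D/2)^{k-1}$ of
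  them lie in $U$; let $X^+$ be the set of their last vertices. Every vertex of
  $N^+(v) \setminus X^+$ is the end of one of the other paths, so
  \[
    |X^+| \geq (1-\eps)D^{k-1} - \big(M - (\gamma D/2)^{k-1}\big)
    \geq \eps M \geq \eps|N^+(v)|.
  \]
  The same holds for the corresponding set $X^- \subseteq N^-(v)$. If $t =
  2k-1$, then~\ref{G3} gives an edge between $X^+$ and $X^-$, which closes the
  cycle. If $t = 2k$, then by~\ref{G3} all but at most $2\eps\tn$ vertices of
  $V_{i+k}$ have neighbours in both $X^+$ and $X^-$. One of them lies in $U$ and
  closes the cycle.
\end{proof}

If we apply Lemma~\ref{lem:one-cycle} repeatedly, we may use up the
neighbourhood of some vertex. To prevent this, we spend every other step on the
vertex most at risk. Priority rules of this kind are familiar from the
algorithmic blow-up lemma~\cite{KSS2} and from the cup game of Dietz and
Sleator~\cite{DS}.

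\begin{lemma}[Covering Lemma]\label{lem:cover}
  If $U$ is $\gamma$-rich and $B \subseteq U$ has size at most $t\rho\tn$, then
  some tiling in $U$ covers $B$.
\end{lemma}

\begin{proof}
  We build the tiling in rounds $r = 1,\dotsc,|B|$. The \emph{load} of an
  uncovered vertex of $U$ is its number of covered neighbours. Let $L_r$ be the
  largest load at the start of round $r$, attained by a vertex $x_r$. In round
  $r$ we add a cycle through $x_r$, and then a cycle through the $r$-th vertex
  of $B$ if that vertex is still uncovered. If $L_r \leq \gamma D/3$, this is
  possible by Lemma~\ref{lem:one-cycle}. Indeed, before either step all loads
  are at most $\gamma D/3 + t$ and each class has lost at most $2t\rho\tn$
  vertices, so the uncovered part of $U$ is $(\gamma/2)$-rich.

  Suppose, then, that $R$ is the first round with $L_R > \gamma D/3$. Let
  $\lambda = \gamma D/(3k+3)$. For $0 \leq j \leq k+1$, let $r_j$ be the largest
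  $r \leq R$ with $L_r \leq j\lambda$, which exists as $L_1 = 0$. The numbers
  $a_j := R - r_j$ satisfy $|B| \geq a_0 \geq \dotsb \geq a_{k+1} \geq 1$. We
  show that they decrease too quickly for this to hold.

  Fix $j \leq k$. Let $X = \{x_r : r_{j+1} < r \leq R\}$, and let $Y$ consist of
  $x_R$ and the vertices covered in rounds $r_j,\dotsc,R-1$. Then $X \subseteq
  Y$, $|X| = a_{j+1}$, and $|Y| \leq 3ta_j$. Each $x_r \in X$ had load at most
  $j\lambda$ at the start of round $r_j$ and more than $(j+1)\lambda$ at the
  start of round $r$. It therefore has more than $\lambda$ neighbours in $Y$.
  Since $12p|Y| \leq 36t^2\rho D/\alpha \leq \lambda/2$, Lemma~\ref{lem:edges}
  gives
  \[
    \lambda a_{j+1} \leq \lambda a_{j+1}/2 + 12ta_j\log n.
  \]
  Consequently $1 \leq a_{k+1} \leq n(24t\lambda^{-1}\log n)^{k+1}$. This is
  false for large $n$, as $\lambda = \Omega(n^{1/k})$.
\end{proof}

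The set $W$ need not be rich, but removing a few vertices makes it so.

\begin{lemma}\label{lem:prune}
  If $W$ has at least $4\gamma\tn$ vertices in each class, then there is a set
  $B \subseteq V(G)$ of size at most $2t\eps\tn$ such that every $U$ with $W
  \setminus B \subseteq U \subseteq V(G) \setminus B$ is $\gamma$-rich.
\end{lemma}

\begin{proof}
  Start with $B = \varnothing$. While some $x \in V_i \setminus B$ has fewer
  than $\gamma D$ neighbours in $(W \cap V_j) \setminus B$, for some $i$ and $j
  = i \pm 1$, add $x$ to $B$ with the label $(i,j)$. It suffices to show that no
  label is used $\lceil\eps\tn\rceil$ times. Otherwise, stop when this first
  happens, say for $(i,j)$. Let $X$ be the set of vertices with this label and
  let $Y = (W \cap V_j) \setminus B$. Then $|Y| \geq 4\gamma\tn -
  2\lceil\eps\tn\rceil \geq 2\gamma\tn$, so $d(X,Y) < \gamma D/|Y| \leq \alpha
  p/2$, contradicting~\eqref{eq:dense}.
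\end{proof}

\section{Proof of the blow-up lemma}\label{sec:proof}

We first construct the absorbing set. As in~\cite{Tru}, each of its absorbers
consists of a cycle and $t$ switchers.

\begin{lemma}[Absorbing Lemma]\label{lem:absorb}
  There are sets $W \subseteq A \subseteq V(G)$ such that
  \begin{enumerate}[label=\textup{(A\arabic*)}]
    \item\label{A1} $V(G) \setminus A$ is $\gamma$-rich,
    \item\label{A2} $W$ has at least $4\gamma\tn$ vertices in each class, and
    \item\label{A3} $A \setminus Z$ has a factor for every balanced $Z \subseteq
      W$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put each vertex of $G$ into a set $U$ independently with probability $1/2$. By
  Chernoff's inequality and~\ref{G2}, there is an outcome in which $U$ and its
  complement both have at least $\tn/3$ vertices in each class, and every vertex
  has at least $D/3$ neighbours outside $U$ in each adjacent class. We choose
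  $A$ inside this set $U$, which ensures~\ref{A1}.

  Let $T$ be given by Lemma~\ref{lem:template} for $m = 2\lceil 50\gamma\tn
  \rceil$. Call a tuple $\by = (y_i)_{i \in \Z_t}$ of vertices of $T$
  \emph{local} if every $y_i$ is equal or adjacent to $y_0$. There are
  $4^{t-1}m$ local tuples. We make the following choices greedily, always from
  the unused vertices of $U$.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item For all $x \in V(T)$ and $i \in \Z_t$, choose a vertex $w_i(x) \in
      V_i$, called a \emph{root} of $x$.
    \item For every local tuple $\by$, choose a canonical cycle, with vertices
      $c_i(\by) \in V_i$.
    \item Go through the pairs $\{w_i(y_i), c_i(\by)\}$, for all local $\by$ and
      $i \in \Z_t$. Choose a switcher for the current pair if one is available.
      Otherwise say that the pair \emph{fails}.
  \end{enumerate}
  This uses at most $tm + 4^{t-1}mt(h+1) \leq \tn/6$ vertices, as $\gamma$ is
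  small. Hence Lemma~\ref{lem:switchers} applies to the unused part of $U$
  throughout, and in particular step~(ii) is possible.

  No failed pair has a switcher among the vertices that are unused at the end,
  and pairs with different roots are disjoint. By Lemma~\ref{lem:switchers},
  fewer than $\rho\tn$ roots in each class belong to failed pairs. Let $X$ be
  the set of vertices of $T$ none of whose roots belongs to a failed pair.
  Lemma~\ref{lem:template} gives a set $X_0 \subseteq X$ of size at least $m/19
  - t\rho\tn \geq 4\gamma\tn$. Let $W$ be the set of roots of vertices of $X_0$,
  so that~\ref{A2} holds.

  For a local tuple $\by \in X^t$, let the \emph{absorber} $A_\by$ consist of
  the vertices $c_i(\by)$ and the $t$ switchers chosen for $\by$, and let $R_\by
  = \{w_i(y_i) : i \in \Z_t\}$. The set $A_\by$ has a factor, obtained by
  combining the $i$-th switcher with $c_i(\by)$ for every $i$. So does $A_\by
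  \cup R_\by$: combine the $i$-th switcher with $w_i(y_i)$ instead, and add the
  cycle from step~(ii). Let $A$ consist of these absorbers and the roots of all
  vertices of $X$.

  To verify~\ref{A3}, let $Z \subseteq W$ be balanced. The sets $Z_i = \{x \in
  X_0 : w_i(x) \in Z\}$ have equal size. By Lemma~\ref{lem:template} there are
  bijections $\pi_i \colon X \setminus Z_0 \to X \setminus Z_i$ sending each
  vertex to itself or to a neighbour, and we take $\pi_0$ to be the identity.
  The tuples $\by = (\pi_i(x))_{i \in \Z_t}$, for $x \in X \setminus Z_0$, are
  local and distinct, and their sets $R_\by$ partition the roots in $A \setminus
  Z$. Take a factor of $A_\by \cup R_\by$ for each of these tuples, and a factor
  of every other absorber. Together they form a factor of $A \setminus Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $W \subseteq A$ from Lemma~\ref{lem:absorb}, and then $B$ from
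  Lemma~\ref{lem:prune}. By~\ref{A1} and Lemma~\ref{lem:cover}, some tiling in
  $V(G) \setminus A$ covers $B \setminus A$. Extend it to a maximal tiling in
  $V(G) \setminus A$, and let $L$ be the set of vertices outside $A$ that remain
  uncovered. The set $A$ is balanced by~\ref{A3} with $Z = \varnothing$, and
  hence so is $L$. As $L$ contains no canonical cycle,
  Lemma~\ref{lem:switchers} gives $|L| < t\rho\tn$.

  Since $L$ avoids $B$, the set $L \cup (W \setminus B)$ is $\gamma$-rich. By
  Lemma~\ref{lem:cover} it contains a tiling that covers $L$. The vertex set of
  this tiling is $L \cup Z$ for some $Z \subseteq W$, and $Z$ is balanced because
  $L$ and $L \cup Z$ are. The two tilings and the factor of $A \setminus Z$ given
  by~\ref{A3} form a $C_t$-factor of $G$.
\end{proof}

\appendix
\section{The postponed proof}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:F}]
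  The vertex $u$ lies only on $Q_0$, the vertex $v$ only on $Q_\ell$, and every
  other vertex on exactly two consecutive cycles. As $\ell$ is odd, this
  gives~\ref{F1}.

  For~\ref{F2}, let $I_j = V(Q_j) \setminus V(Q_{j-1})$. This set is $P_{j+1}$,
  with $z_j$ added unless $z_j = z_{j-1}$. Thus the sets $I_j$ partition $V(F)$,
  each has at least $k-1$ vertices, and of any two consecutive ones at least one
  has $k$ or more. The colours in $I_j$ form a cyclic interval, and the other
  vertices of $Q_j$ lie in $I_{j-1}$. Hence the set $E_j$ of edges of $Q_j$
  meeting $I_j$ forms a walk of length $|I_j|+1$ that starts in $I_{j-1}$, passes
  through all of $I_j$, and ends in $I_{j-1}$. The ends of the walk are distinct
  if $|I_j| \leq t-2$. The remaining edges of $Q_j$ belong to $E_{j-1}$, so the
  sets $E_j$ partition $E(F)$. In particular, a path from $u \in I_0$ to $v \in
  I_\ell$ meets $\ell+1 = 4k+2$ consecutive sets $I_j$, and so has length at
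  least $3$.

  For a graph $H$ let $f(H) = k|V(H)| - (k-1)|E(H)|$. The bound $m_2(F^*) \leq
  k/(k-1)$ follows once we show that $f \geq k+1$ for every subgraph of $F^*$
  with an edge. We first consider $H \subseteq F$, and write
  \[
    n_j = |V(H) \cap I_j|, \qquad e_j = |E(H) \cap E_j|, \qquad
    f_j = kn_j - (k-1)e_j,
  \]
  so that $f(H) = \sum_j f_j$. If $E_j \subseteq E(H)$, then $f_j = |I_j| -
  (k-1)$. Otherwise, fix an edge of $E_j$ missing from $H$ and assign every other
  edge of $E_j$ to its end that is nearer to the missing edge along the walk.
  This shows that $e_j \leq n_j$, so $f_j \geq n_j$. Therefore $f_j \geq 0$ for
  all $j$, and
  \begin{equation}\label{eq:fj}
    \text{if $n_j \geq 1$, then $f_j \geq 1$, unless $|I_j| = k-1$ and $E_j
    \subseteq E(H)$.}
  \end{equation}
  We deduce two bounds.
  \begin{enumerate}[label=\textup{(\alph*)}]
    \item\label{long} If $H$ meets $4k+2$ consecutive sets $I_j$, then $f(H)
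      \geq 2k+1$.
    \item\label{short} If $H$ is connected and has an edge, then $f(H) \geq
      k+1$.
  \end{enumerate}
  Part~\ref{long} follows from~\eqref{eq:fj}, as at least $2k+1$ of these sets
  have size at least $k$. For~\ref{short} we may assume, by~\ref{long}, that
  $n_{j-1} = 0$ and $n_j \geq 1$ for some $j$. Then $e_j \leq n_j - 1$, so $f_j
  \geq n_j + k-1$, which suffices if $n_j \geq 2$. If $n_j = 1$, then $H$ meets
  $I_{j+1}$, being connected. The exception in~\eqref{eq:fj} cannot occur for
  $j+1$: as $k-1 \leq t-2$, it would put two distinct vertices of $I_j$ into
  $H$. Hence $f_j + f_{j+1} \geq k+1$.

  Finally, let $H^* \subseteq F^*$ have an edge, and let $H \subseteq F$ be its
  preimage, which contains both of $u,v$ or neither. By~\ref{short}, every
  component of $H$ contributes at least $k$ to $f(H)$, and some component
  contributes at least $k+1$. If $H$ contains neither $u$ nor $v$, then $f(H^*)
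  = f(H) \geq k+1$. If it contains both, then $f(H) \geq 2k+1$, either because
  $H$ has at least two components or, if it is connected, by~\ref{long}. Thus
  $f(H^*) = f(H) - k \geq k+1$.
\end{proof}

\end{document}
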